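\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\newtheorem{result}{Result}
\def\WF{{\rm WF}}
\def\tr{{\rm tr}\,}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\supp{{\rm supp}\,}
\def\Dist{{\cal D}'}
\def\Alg{{\cal A}}
\def\Mod{{\cal M}}

\begin{document}

\title{CANONICAL DIFFERENTIATION OF TENSOR DISTRIBUTIONS\\
FOR GENERIC DEGENERATE METRICS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Levi-Civita connection is extended to tensor distributions for an open and
dense set of smooth symmetric tensors, with no restriction on dimension,
signature or corank.  The extension is metric compatible, can be iterated, and
turns every polynomial in the curvature and its derivatives into a
distribution.  We determine exactly which metrics allow the construction.  For
a generic metric we also find all limits of the connection and curvature of
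nearby nondegenerate complex metrics.  The only freedom is one sign for each
component of the degeneracy set, and the real parts are unique.
\end{abstract}

\maketitle

\section{INTRODUCTION}

A distribution can be differentiated and multiplied by smooth functions, and
for a smooth connection this is all that covariant differentiation requires.
When a smooth metric $g$ degenerates on a set $\Sigma$, its Christoffel symbols
call for a third operation, division by $\det g$.  The curvature then involves
products of the quotients.

Dray \cite{Dray}, and Hartley, Tucker, Tuckey and Dray \cite{Hartley}, studied
this problem for metrics of the form
\begin{equation}
g = N\,d\lambda\otimes d\lambda + \bar g_\lambda
\label{DrayMetric}
\end{equation}
with $\bar g_\lambda$ nondegenerate.  When $N$ is smooth and vanishes on the
hypersurface $\Sigma=\{\lambda=0\}$, they defined a covariant derivative by
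selecting one of the many ways of dividing a distribution by $\lambda$.  It was
left open in \cite{Dray} how far the derivative, and the resulting curvature,
depend on this selection.

Our main result is that division by $\det g$ can be made canonical, and that
$\Sigma$ need not be a hypersurface.  Call $g$ {\it admissible} if, at each
point of $\Sigma$, its derivative in some direction is positive definite on its
kernel.  The admissible metrics are open and dense among all smooth symmetric
tensors.  We prove the following.
\begin{enumerate}
\item[(i)] An admissible metric has a canonical, complex conjugate pair of
Levi-Civita connections $\nabla^\pm$.  Each preserves a space of tensor
distributions which contains the smooth tensors, the inverse metric, the
curvature, and all their products.  Indices can be raised and lowered, and the
Ricci and Bianchi identities hold across $\Sigma$.
\item[(ii)] The connection $\nabla^+$ and all these products are limits along
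any sequence of complex metrics $g_j\to g$ with $\Im g_j>0$.  Admissibility is
necessary as well as sufficient for all such limits to exist.
\item[(iii)] For generic $g$, an {\it arbitrary} sequence of nondegenerate
complex metrics $g_j\to g$ has a subsequence along which the connection and the
same products converge.  Near each component of $\Sigma$ the limit is given by
$\nabla^+$ or by $\nabla^-$.  The real parts converge along the whole sequence,
to limits which depend only on $g$.
\end{enumerate}
We also show that the tensor distributions have to be restricted.  At a
transverse change of signature, no division rule gives a derivative on all of
them which obeys the product rule.

The usual theories of distributional curvature \cite{Geroch,LeFloch,Garfinkle}
do not cover signature change.  The singular semi-Riemannian geometry of Kupeli
and Stoica \cite{Kupeli,Stoica} assumes a condition which forces the derivative
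of $g$ to vanish on its kernel, and Kamleh \cite{Kamleh} treated signature
change at a hypersurface in a Colombeau algebra.  The strongest earlier result
we know for generic metrics is that of Bernig, Faifman and Solanes \cite{BFS}.
They showed that the Lipschitz-Killing curvatures, a finite list of scalar
densities which includes $\sqrt{\det g}\,R$, are natural distributions for
every {\it light-cone regular} metric.  That class is somewhat larger than the
admissible one.  On the whole of it we obtain the densitized connection and the
densitized Riemann, Ricci and Einstein tensors.

Several of our tools are borrowed.  Louko and Sorkin \cite{Louko} used the
condition $\Im g_j>0$ to compute $\sqrt{-g}\,R$ for certain two-dimensional
metrics, and raised the question of whether another regulator could give
another answer.  Boundary values of complex quadratic forms also appear in
\cite{Crofton}.  The condition we call admissibility is known for matrix-valued
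symbols as {\it microhyperbolicity}, and is used in spectral theory to control
boundary values of resolvents \cite{Ivrii,Assal}.  The proof of (iii) applies
Bernstein's method of analytic continuation \cite{Bernstein} uniformly along a
sequence.  The pole which fixes the signs there is one of those classified by
Muro \cite{Muro} for powers of the determinant of a symmetric matrix.  To our
knowledge, the tensor calculus in (i), the necessity in (ii), statement (iii),
and the tensorial extension of \cite{BFS} are new.

Section~\ref{Distributions} recalls how distributions are multiplied, and
Section~\ref{Differentiation} builds a covariant derivative from a suitable
inverse of $\det g$.  Section~\ref{Metrics} introduces the relevant classes of
metrics.  We construct the inverse and prove (i) and (ii) in
Section~\ref{Positive}, and prove (iii) in Section~\ref{Arbitrary}.  Examples
follow in Section~\ref{Example}, and Section~\ref{Discussion} discusses the
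scope of the results.

\section{TENSOR DISTRIBUTIONS}
\label{Distributions}

Throughout, $M$ is a smooth manifold of dimension $n$, and distributions are
complex valued.  As in \cite{Dray}, a smooth auxiliary volume element is used
to regard functions as distributions, and a tensor distribution is a tensor
whose components are distributions.  Changing the volume element only rescales
the test functions, so that none of our results depends on it.  Smooth tensors
are said to converge when all their derivatives converge uniformly on compact
sets.

\subsection{Products}

Let $W$ be a closed conic subset of $T^*M\setminus0$, and let $\Dist_W$ be the
space of distributions $u$ whose wave front set $\WF(u)$ lies in $W$.  A
sequence $u_j$ {\it converges in $\Dist_W$} if it converges as a sequence of
distributions and if, in each chart, its localized Fourier transforms satisfy
\begin{equation}
\sup_j\,\sup_{\xi\in V}\,|\xi|^k\,|\widehat{\phi u_j}(\xi)|<\infty
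\label{Topology}
\end{equation}
for every $k$, every test function $\phi$, and every closed cone $V$ such that
$\supp\phi\times V$ misses $W$.

We use the following facts \cite[Sec.~8.2]{Hormander}, \cite{Brouder}.  Smooth
functions are sequentially dense in $\Dist_W$, and differentiation is
sequentially continuous there.  If $W_1\cap(-W_2)=\emptyset$, then
$W=W_1\cup W_2\cup(W_1+W_2)$ is closed, where sums are taken in each fiber.
Multiplication of smooth functions then extends to a jointly sequentially
continuous product
\begin{equation}
\Dist_{W_1}\times\Dist_{W_2}\longrightarrow\Dist_W .
\label{Product}
\end{equation}

\subsection{One-Sided Distributions}

A closed conic set $C\subset T^*M\setminus0$ will be called {\it one-sided} if
$C+C\subset C$.  Since $C$ misses the zero section, this implies that
$C\cap(-C)=\emptyset$.  We set
\begin{equation}
\Alg_C=\Dist_C, \qquad \Mod_C=\{u:\WF(u)\cap(-C)=\emptyset\} .
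\end{equation}
Given $u\in\Mod_C$, the closed cone $W=C\cup\WF(u)\cup(C+\WF(u))$ satisfies
$C+W\subset W$ and $W\cap(-C)=\emptyset$.  Thus (\ref{Product}) provides
sequentially continuous products
\begin{equation}
\Dist_C\times\Dist_C\to\Dist_C, \qquad \Dist_C\times\Dist_W\to\Dist_W .
\label{Module}
\end{equation}
Commutativity, associativity and the product rule are inherited from smooth
functions by density.  Hence $\Alg_C$ is a commutative algebra, $\Mod_C$ is a
module over it, and both are closed under differentiation.

The module $\Mod_C$ contains $\Alg_C$, and imposes no condition where the
fibers of $C$ are empty.  It also contains the Heaviside and Dirac
distributions of any hypersurface none of whose conormals lies in $C$.

\section{DIFFERENTIATION OF DISTRIBUTIONS}
\label{Differentiation}

From now on a {\it metric} $g$ is any smooth, real, symmetric tensor of type
$(0,2)$.  We write $K_p$ for its kernel at $p$ and $\Sigma$ for the set where
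$K_p\ne0$.  The {\it corank} of $g$ at $p$ is $\dim K_p$.  The Christoffel
symbols of the first kind,
\begin{equation}
\Gamma_{abc}=\tfrac12(\partial_bg_{ac}+\partial_cg_{ab}-\partial_ag_{bc}),
\end{equation}
are smooth.  By an {\it expression} $F(g)$ we mean a polynomial, with smooth
coefficients in a chart, in $g^{ab}$, $g_{ab}$ and the derivatives of $g_{ab}$.
The connection coefficients are expressions, as are the components of all
products and contractions of the curvature and its covariant derivatives.  Each
expression can be written as
\begin{equation}
F(g)=(\det g)^{-k}\,F_0(g)
\label{Expression}
\end{equation}
where $F_0$ does not involve $g^{ab}$.

\subsection{Covariant Differentiation}

Suppose that $C$ is one-sided and that, in each chart, $\det g$ has an inverse
in the algebra $\Alg_C$.  Then multiplication by $\det g$ is a bijection of
$\Mod_C$.  In other words, for each $u\in\Mod_C$ the division problem
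\begin{equation}
(\det g)\,v=u
\end{equation}
has exactly one solution $v\in\Mod_C$.  Every expression now has a value in
$\Alg_C$, given by (\ref{Expression}).  In particular we have
$\Gamma^a{}_{bc}=g^{ad}\Gamma_{dbc}\in\Alg_C$, and for $T^a\in\Mod_C$ we can
set
\begin{equation}
\nabla_bT^a=\partial_bT^a+\Gamma^a{}_{bc}\,T^c
\label{Covariant}
\end{equation}
with the usual extension to other tensor types.

\begin{result}
\label{Calculus}
If $\det g$ is invertible in $\Alg_C$, then (\ref{Covariant}) is independent of
the chart and preserves the tensor distributions with components in $\Mod_C$.
It commutes with contractions, and obeys the product rule when one factor has
components in $\Alg_C$.  Raising and lowering of indices are inverse
operations, and
\begin{gather}
\nabla_cg_{ab}=0, \qquad \nabla_cg^{ab}=0, \qquad
(\nabla_c\nabla_d-\nabla_d\nabla_c)T^a=R^a{}_{bcd}\,T^b, \nonumber\\
R^a{}_{[bcd]}=0, \qquad \nabla_{[e}R^a{}_{|b|cd]}=0, \qquad \nabla_aG^{ab}=0 .
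\label{Identities}
\end{gather}
No other torsion-free, metric-compatible connection has coefficients in
$\Alg_C$.
\end{result}

The statements about contractions, products and indices follow directly from
the module structure.  Consider next one of the identities (\ref{Identities}),
or the transformation law of $\nabla T$.  The product rule in $\Alg_C$ gives
$\partial_a(\det g)^{-1}=-(\det g)^{-2}\partial_a\det g$.  The difference of
the two sides is therefore $(\det g)^{-k}$ times a polynomial in $g$ and its
derivatives, or times a linear differential operator acting on $T$ whose
coefficients are such polynomials.  These are the same polynomials as in the
classical computation.  They vanish whenever $\det g\ne0$, and hence
identically.  Finally, any torsion-free, metric-compatible connection satisfies
the Koszul formula $g_{ad}\Gamma^d{}_{bc}=\Gamma_{abc}$, which has only one
solution in $\Alg_C$.

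As a first application, take (\ref{DrayMetric}) with $N$ equal to $\lambda^m$
times a nowhere vanishing function, and let $C$ consist of the positive
multiples of $d\lambda$ over $\Sigma$.  Then $(\lambda+i0)^{-m}\in\Alg_C$
inverts $\lambda^m$, so that Result~\ref{Calculus} applies.  For a general
metric, the problem is to find $C$ and the inverse.

\subsection{Dirac Distributions on $\Sigma$}
\label{NoGo}

Some restriction on the distributions is unavoidable.  Suppose that
$\lambda=\det g$ vanishes at $p$ and that $d\lambda(p)\ne0$.  Let
$\tilde g^{ab}$ be the adjugate of $g_{ab}$.  Since
$d\lambda=\tilde g^{ab}dg_{ab}$, the adjugate is nonzero at $p$, and so has
rank one there.  Choose a column $Z^b=\tilde g^{bk}$ with $Z(p)\ne0$.  Then
$g_{ab}Z^b=\lambda\delta^k_a$, and at $p$ the covector $Z^aZ^c\,dg_{ac}$ is a
nonzero multiple of $d\lambda$.  Choose a vector field $X$ with $X(\lambda)=1$
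near $p$, and put $T=\delta(\lambda)Z$.

We claim that no linear operator $\nabla_X$ defined on $T$ can satisfy both the
product rule for smooth functions and the Koszul formula
\begin{equation}
g_{ab}S^b=\Gamma_{abc}X^bT^c, \qquad S^b=(\nabla_XT)^b-X(T^b) .
\label{Koszul}
\end{equation}
Indeed, $\lambda T=0$, so that the product rule gives $\lambda S=0$.
Contracting (\ref{Koszul}) with $Z^a$ then yields
\begin{equation}
0=\lambda S^k=\tfrac12\,Z^aZ^c\,X(g_{ac})\,\delta(\lambda)
\end{equation}
which is false near $p$.  A derivative obtained from a division rule, as in
\cite{Dray,Hartley}, satisfies (\ref{Koszul}) by construction.  It must
therefore violate the product rule, whichever division rule is chosen.

\section{DEGENERATE METRICS}
\label{Metrics}

\subsection{Three Classes of Metrics}

For $p\in\Sigma$ and $v\in T_pM$, define a symmetric form $Q_p(v)$ on $K_p$ by
\begin{equation}
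Q_p(v)(Y,Z)=v\big(g(Y,Z)\big)=v^c\,Y^aZ^b\,\partial_cg_{ab} .
\end{equation}
It does not depend on how $Y,Z\in K_p$ are extended to vector fields.  Let
$P_p$ be the set of nonzero, positive semidefinite tensors $\Xi^{ab}$ at $p$
with $g_{ab}\Xi^{bc}=0$.  These are the sums of tensors $Y\otimes Y$ with
$0\ne Y\in K_p$.  We set
\begin{equation}
C_p=\{\,\Xi^{ab}\,dg_{ab}:\Xi\in P_p\,\}\subset T^*_pM, \qquad
C=\bigcup_{p\in\Sigma}C_p .
\label{Cone}
\end{equation}
The metric is called
\begin{itemize}
\item {\it transverse} if each $Q_p$ maps $T_pM$ onto the symmetric forms on
$K_p$;
\item {\it admissible} if the image of each $Q_p$ contains a positive definite
form;
\item {\it light-cone regular} if $\Xi^{ab}dg_{ab}\ne0$ for each $\Xi\in P_p$
of rank one.
\end{itemize}
The last condition says that $0$ is a regular value of $g(Y,Y)$ on
$TM\setminus0$, which is the definition in \cite{BFS}.  By the separating
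hyperplane theorem, a linear space of symmetric forms contains no positive
definite form exactly when it is annihilated by a nonzero, positive
semidefinite $\Xi$.  Thus $g$ is admissible if and only if no $C_p$ contains
$0$.  Each of the three conditions therefore implies the next.

If $g$ is admissible, then $C$ is one-sided.  Clearly $C+C\subset C$.  To see
that $C$ is closed, write a sequence in $C$ which converges in
$T^*M\setminus0$ as $t_j\,\Xi_j^{ab}dg_{ab}$, with $\tr\Xi_j=1$ in a chart.  A
subsequence of the $\Xi_j$ converges to some $\Xi\in P_p$.  Since
$\Xi^{ab}dg_{ab}\ne0$, the corresponding $t_j$ converge to a positive number,
and the limit lies in $C_p$.

The same compactness shows that failure of admissibility at a point is a closed
condition on the 1-jet of $g$.  The admissible metrics thus form an open set in
the Whitney $C^\infty$ topology.  Moreover, the forms of corank $r$ make up a
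submanifold of codimension $r(r+1)/2$, whose tangent space at $g(p)$ consists
of the forms vanishing on $K_p\times K_p$.  So $g$ is transverse precisely when
it is transverse to all of these submanifolds.  By Thom's transversality
theorem the transverse metrics are residual, and in particular dense.  This is
the meaning of ``generic'' in (iii).  For $n\ge3$, points of corank two occur
stably, and $\Sigma$ is not a manifold there.

\subsection{Reduction to the Kernel}

Write the matrix of $g$ near $p$ in blocks,
\begin{equation}
g=\begin{pmatrix}L&E\\E^T&B\end{pmatrix}
\label{Blocks}
\end{equation}
where $L$ is $r\times r$ and the first $r$ coordinate vectors at $p$ lie in
$K_p$, so that $L(p)=0$ and $E(p)=0$.  If they span $K_p$, then $B$ is
invertible near $p$, and
\begin{equation}
\det g=\det B\,\det A, \qquad A=L-EB^{-1}E^T, \qquad A(p)=0, \qquad
dA(p)=dL(p)=Q_p .
\label{Schur}
\end{equation}

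\section{POSITIVE REGULARIZATIONS}
\label{Positive}

A {\it regularization} of $g$ is a sequence $g_j\to g$ of smooth, complex,
symmetric tensors with $\det g_j$ nowhere zero.  If $g$ changes signature, the
$g_j$ cannot all be real.  The regularization is {\it positive} if each
$\Im g_j$ is positive definite, which already implies $\det g_j\ne0$.  An
example is $g+ih/j$, where $h$ is any Riemannian metric.

\subsection{Gaussian Integrals}

Let $g_j$ be a positive regularization.  For a homogeneous polynomial $P$ of
degree $d$ on ${\mathbb R}^n$, define in a chart the smooth functions
\begin{equation}
u_j(x)=(i\pi)^{-n/2}\int_{{\mathbb R}^n}P(y)\,e^{ig_j(x)(y,y)}\,dy .
\label{Gauss}
\end{equation}
For $P=1$, $y^ay^b$ and $y^ay^by^cy^d$, the integral gives the values on $g_j$
of
\begin{equation}
(\det g)^{-1/2}, \qquad \tfrac i2(\det g)^{-1/2}g^{ab}, \qquad
-\tfrac14(\det g)^{-1/2}S^{abcd}
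\label{Moments}
\end{equation}
respectively, where $S^{abcd}=g^{ab}g^{cd}+g^{ac}g^{bd}+g^{ad}g^{bc}$.  The
first of these fixes the branch of the square root.

We claim that {\it if $g$ is light-cone regular, then $u_j$ converges to a
distribution which does not depend on the positive regularization, and if $g$
is admissible, then it converges in $\Dist_C$.}

Choose a test function $\chi_0(y)$ equal to $1$ near $0$, and put
$\chi(y)=\chi_0(y)-\chi_0(2y)$.  Then $\chi$ vanishes near $0$, and
$\chi_0(y)+\sum_{l\ge1}\chi(2^{-l}y)=1$.  For a test function $\phi(x)$ we
obtain
\begin{equation}
(i\pi)^{n/2}\,\widehat{\phi u_j}(\xi)=I_{j,0}(\xi)+\sum_{l\ge1}I_{j,l}(\xi)
\label{Dyadic}
\end{equation}
where the $I_{j,0}$ are the Fourier transforms of a convergent sequence of test
functions, and
\begin{equation}
I_{j,l}(\xi)=2^{l(n+d)}\iint\phi(x)\chi(y)P(y)\,
  e^{i[4^lg_j(x)(y,y)-x\cdot\xi]}\,dx\,dy .
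\end{equation}
Let $\xi$ range over a closed cone $V$.  In the light-cone regular case we take
$V=\{0\}$.  In the admissible case we allow any $V$ for which
$\supp\phi\times V$ misses $C$.  With $\nu=4^l+|\xi|$, the exponent is
$i\nu f_j$, where
\begin{equation}
f_j=\tau\,g_j(x)(y,y)-x\cdot\eta, \qquad \tau\ge0, \quad \eta\in V, \quad
\tau+|\eta|=1 .
\end{equation}
Let $f$ be the same function with $g$ in place of $g_j$.  At a critical point
of $f$ with respect to $(x,y)$ we would have
\begin{equation}
\tau\,g_{ab}y^b=0, \qquad \eta=\tau\,y^ay^b\,dg_{ab} .
\end{equation}
If $\tau=0$ then $\eta=0$, which is excluded.  If $\tau>0$ and $y\ne0$, then
$y\in K_x$ and $\eta$ is a nonzero element of $C_x$, which is excluded for
$x\in\supp\phi$.  By compactness, the gradient $f_j'$ is bounded away from zero
on $\supp\phi\times\supp\chi$, uniformly in $(\tau,\eta)$ and in all large $j$.

We now integrate by parts $k$ times, using the operator
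$(i\nu)^{-1}|f_j'|^{-2}\,\overline{f_j'}\cdot\partial$, which leaves
$e^{i\nu f_j}$ unchanged.  Since $\Im f_j\ge0$ and all derivatives of $f_j$ are
uniformly bounded, we find
\begin{equation}
|I_{j,l}(\xi)|\le c_k\,2^{l(n+d)}\,(4^l+|\xi|)^{-k}
\label{Bound}
\end{equation}
for every $k$.  At $\xi=0$, this allows us to let $j\to\infty$ term by term in
(\ref{Dyadic}), and the limit of each term depends only on $g$.  Summing
(\ref{Bound}) over $l$ gives (\ref{Topology}), which proves the claim.

\subsection{Admissible Metrics}

Let $g$ be admissible.  We have just shown that $(\det g_j)^{-1/2}$ converges
in $\Dist_C$.  By (\ref{Module}), so does its square $(\det g_j)^{-1}$.
Passing to the limit in $(\det g_j)(\det g_j)^{-1}=1$ shows that the limit is
an inverse of $\det g$ in $\Alg_C$.  Repeated use of (\ref{Module}) and
(\ref{Expression}) now gives the following.

\begin{result}
\label{Existence}
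Let $g$ be admissible and let $C$ be the cone (\ref{Cone}).  Then $\det g$ is
invertible in $\Alg_C$, so that Result~\ref{Calculus} provides a connection
$\nabla^+$ and a value $F^+\in\Alg_C$ for each expression $F$.  Along every
positive regularization, $F(g_j)\to F^+$ in $\Dist_C$.  If $T$ has components
in $\Mod_C$, then its iterated covariant derivatives with respect to $g_j$
converge to those with respect to $\nabla^+$.
\end{result}

The construction is local, and commutes with diffeomorphisms because $C$ does.
Complex conjugation gives $\nabla^-$ and $F^-\in\Alg_{-C}$, which correspond to
$\Im g_j<0$.

\subsection{Light-Cone Regular Metrics}

If $g$ is only light-cone regular, the limits of (\ref{Moments}) can no longer
be multiplied with one another.  They can still be multiplied by polynomials in
$g$ and its derivatives, such as the adjugate $\tilde g^{ab}$.  For any
nondegenerate metric we have
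\begin{equation}
(\det g)^{1/2}\,g^{ab}g^{cd}=\tilde g^{ab}\,(\det g)^{-1/2}g^{cd}
\end{equation}
and terms of lower degree in the inverse metric follow by contraction with $g$.
To gain one more degree, note that
\begin{equation}
3g^{ab}g^{cd}-S^{abcd}
 =(g^{ab}g^{cd}-g^{ac}g^{bd})+(g^{ab}g^{cd}-g^{ad}g^{bc})
\end{equation}
is a sum of two $2\times2$ minors of the inverse metric.  By Jacobi's formula
for complementary minors, it equals $m^{abcd}/\det g$ with $m^{abcd}$
polynomial in $g$.  Therefore
\begin{equation}
3(\det g)^{1/2}\,g^{ab}g^{cd}g^{ef}
 =\tilde g^{ef}\,(\det g)^{-1/2}S^{abcd}+m^{abcd}\,(\det g)^{-1/2}g^{ef}
\end{equation}
and the right-hand side is again a combination of the quantities
(\ref{Moments}) with polynomial coefficients.  Since $\Gamma^a{}_{bc}$ and
$R_{abcd}$ have degree one in the inverse metric, we have proved the following.

\begin{result}
\label{Densities}
Let $g$ be light-cone regular, and let $F$ be an expression of degree at most
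three in $g^{ab}$.  Along every positive regularization,
$(\det g_j)^{1/2}F(g_j)$ converges to a distribution which depends only on $g$.
This applies in particular to $\Gamma^a{}_{bc}$, $R^a{}_{bcd}$,
$R^{ab}{}_{cd}$, $R_{ab}$, $R$ and $G^a{}_b$.
\end{result}

The transformation laws pass to the limit, so that the curvature terms define
distributional tensor densities on $M$.

\subsection{Inadmissible Metrics}

We now show that Result~\ref{Existence} cannot be extended to any further
metric.

\begin{result}
\label{Necessity}
If $g$ is not admissible, then it has a positive regularization for which
$(\det g_j)^{-k}$, with $k=3n+3$, is an unbounded sequence of distributions in
some chart.
\end{result}

By assumption there are $p\in\Sigma$ and $\Xi_0\in P_p$ with
$\Xi_0^{ab}dg_{ab}=0$.  Take such a $\Xi_0$ at $p$ of least rank $r$, and
choose coordinates in which $\Xi_0={\rm diag}(I,0)$, where $I$ is the
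$r\times r$ identity.  In the notation of (\ref{Blocks}), the image of $dL(p)$
then consists of traceless matrices.  It contains all traceless symmetric
matrices.  Otherwise it would be orthogonal to some traceless symmetric
$Y\ne0$, and for a suitable $s>0$ the matrix $I+sY$ would be nonzero, positive
semidefinite and singular, contradicting the choice of $r$.

We make two arbitrarily small real perturbations of $g$, supported near $p$.
The first adds a multiple of the identity to $B$, so as to make $B(p)$
invertible.  Then (\ref{Schur}) applies.  The traceless part $X$ of $A$ has
$\ell=r(r+1)/2-1$ components with independent differentials, which we complete
to coordinates $(X,z)$ centered at $p$.  (Components of tensors are still taken
in the original frame.)  Thus
\begin{equation}
A=X+f(X,z)\,I, \qquad f(0)=0, \qquad df(0)=0 .
\end{equation}
The second perturbation adds a multiple of $|z|^2I$ to $L$, so as to make the
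Hessian $\partial_z^2f(0)$ nondegenerate.  Call the resulting metric $g'$, and
let $g'_\epsilon$ be obtained from it by adding $i\epsilon I$ to $L$ near $p$,
using a nonnegative cutoff function.

For complex symmetric $S$ with $\Re S>0$, and for $k>(r-1)/2$, one has
\cite[Chap.~VII]{Faraut}
\begin{equation}
(\det S)^{-k}=c\int_{\Xi>0}e^{-\tr(\Xi S)}\,(\det\Xi)^{k-(r+1)/2}\,d\Xi .
\end{equation}
Here and below, $c$ denotes various nonzero constants.  Put $S=\epsilon I-iA$
and $\Xi=t(I+Y)$ with $Y$ traceless.  For a test function $\phi$ supported
close to $p$, with $\phi(p)\ne0$, we get
\begin{gather}
\int(\det g'_\epsilon)^{-k}\phi\,dx
  =c\int_0^\infty t^{rk-1}e^{-r\epsilon t}J(t)\,dt,
\label{Laplace}\\
J(t)=\int e^{it[\tr(XY)+rf(X,z)]}\,w(Y)\,\psi(X,z)\,dY\,dX\,dz .
\end{gather}
The function $\psi$ is $\phi\,(\det B)^{-k}$ times a Jacobian.  The function
$w$ equals $\det(I+Y)^{k-(r+1)/2}$ where $I+Y>0$, and zero elsewhere.  It has
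compact support, and is of class $C^{2n+2}$ because $k-(r+1)/2>2n+2$.

The phase in $J$ is stationary where $X=0$, $\partial_zf=0$ and
$Y=-r\,\partial_Xf$.  If $\supp\phi$ is small, this happens only at the origin.
The phase vanishes there, and its Hessian determinant is a nonzero multiple of
$\det\partial_z^2f(0)$.  For amplitudes of class $C^{2n+2}$, the stationary
phase expansion holds with error $O(t^{-n-1})$ \cite[Thm.~7.7.5]{Hormander}.
Hence
\begin{equation}
J(t)=c\,t^{-\kappa}+O(t^{-\kappa-1}), \qquad \kappa=(n+\ell)/2\le n
\end{equation}
as $t\to\infty$.  It follows that (\ref{Laplace}) is asymptotic to
$c\,\epsilon^{\kappa-rk}$, which diverges as $\epsilon\to0$.

Now take a sequence of such metrics $g'$ converging to $g$, with corresponding
test functions $\phi_j$ supported in a fixed compact set.  For the $j$th
metric, choose $\epsilon<1/j$ so small that (\ref{Laplace}) exceeds
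$j\|\phi_j\|_{C^j}$ in absolute value.  Then add $i\epsilon'h$, with $h$
Riemannian and $0<\epsilon'<1/j$ so small that the inequality persists.  This
gives a positive regularization with
\begin{equation}
\Big|\int(\det g_j)^{-k}\phi_j\,dx\Big|>j\,\|\phi_j\|_{C^j} .
\end{equation}
By the Banach-Steinhaus theorem, $(\det g_j)^{-k}$ is unbounded on some fixed
test function.  This proves Result~\ref{Necessity}.

\section{ARBITRARY REGULARIZATIONS}
\label{Arbitrary}

We now drop all conditions on $\Im g_j$, and assume that $g$ is transverse.
Given a locally constant function $\sigma:\Sigma\to\{+1,-1\}$, let $F^\sigma$
be the distribution which agrees with $F(g)$ off $\Sigma$, with $F^+$ near the
points where $\sigma=1$, and with $F^-$ near those where $\sigma=-1$.

\begin{result}
\label{Rigidity}
Let $g$ be transverse.  Every regularization of $g$ has a subsequence along
which, for some locally constant $\sigma$, all expressions $F(g_j)$ converge to
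$F^\sigma$ as distributions.  Every $\sigma$ occurs, and different $\sigma$
give different connections.  If $F$ has real coefficients, then
$\Re F(g_j)\to\Re F^+$ along the whole sequence.
\end{result}

The proof has three steps.  We bound the phase of $\det g_j$, show that the
limiting phase determines the limit, and then find which limiting phases are
possible.

\subsection{The Phase of the Determinant}

Let $p\in\Sigma$ have corank $r$.  By transversality and (\ref{Schur}), the
independent entries of $X=A$ can be completed to coordinates $(X,z)$ centered
at $p$.  Thus $\Sigma$ is locally the set $\det X=0$, and the points of corank
one are dense in it.  Put $t=\tr X/r$ and, for small $a>0$, let
\begin{equation}
U=\{\,\|X-tI\|<a,\ |t|<2a,\ |z|<a\,\}
\end{equation}
where the norm is the operator norm.  For large $j$ we can form $A_j$ and $B_j$
from $g_j$ as in (\ref{Schur}).  On the closure of $U$ we then have $A_j\to X$
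and $(\det B_j)^{-1}\to(\det B)^{-1}$, with all derivatives, and $\det A_j$
never vanishes.

Since $U$ is convex, $\det A_j$ has a continuous argument $\theta_j$ on its
closure.  On the face $t=2a$ we have $X\ge aI$, and we normalize $\theta_j$ to
tend to $0$ there.  On each line parallel to $I$, $\det X$ is a monic
polynomial of degree $r$ in $t$.  Hence $\partial_t^r\,\Re\det A_j>0$ for large
$j$, and by Rolle's theorem $\Re\det A_j$ has at most $r$ zeros on the line.
Between these zeros, $\det A_j$ stays in a half-plane.  It follows that, for
large $j$,
\begin{equation}
|\theta_j|\le(r+1)\pi+1 \qquad\mbox{on } U .
\label{Phase}
\end{equation}

For $0\le q\le r$, let $U_q$ be the part of $U$ where $X$ is invertible with
$q$ negative eigenvalues.  It is connected, because the ordered eigenvalues
range over a convex set and $SO(r)$ is connected.  On $U_q$ we have
$e^{i\theta_j}\to(-1)^q$ locally uniformly.  By (\ref{Phase}) we can pass to a
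subsequence for which
\begin{equation}
\theta_j\to\pi m_q \qquad\mbox{locally uniformly on } U_q
\end{equation}
where the $m_q$ are integers, $m_q\equiv q\pmod2$, and $m_0=0$.

Cross from $U_q$ to $U_{q+1}$ through a point of corank one, along a short
segment parallel to $I$.  There $\partial_t\det X\ne0$, so that $\Re\det A_j$
has exactly one zero on the segment for large $j$.  The values of $\det A_j$ at
the two ends approach the real axis, so that $\theta_j$ changes by at most
$\pi+o(1)$.  Consequently
\begin{equation}
\sigma_q=m_{q+1}-m_q=\pm1 .
\end{equation}
These signs do not depend on the chart.  Indeed, $\pi\sigma_q$ is the limiting
change of $\arg\det g_j$ on crossing $\Sigma$ at such a point, in the direction
in which $g$ gains a negative eigenvalue.

\subsection{Analytic Continuation}

For a test function $\phi$ on $U$, consider the entire functions
\begin{equation}
H_j(s)=\int(\det A_j)^s\,\phi\;dX\,dz, \qquad
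(\det A_j)^s=|\det A_j|^s\,e^{is\theta_j} .
\end{equation}
By (\ref{Phase}) they are locally uniformly bounded for $\Re s>0$.  Dominated
convergence shows that they converge there, hence locally uniformly, to
\begin{equation}
H(s)=\sum_{q=0}^re^{i\pi m_qs}\int_{U_q}|\det X|^s\,\phi\;dX\,dz .
\label{Limit}
\end{equation}
To reach negative $s$ we use the Cayley identity for symmetric matrices $Z$
\cite[Chap.~VII]{Faraut}.  With
$D_{ab}=\frac12(1+\delta_{ab})\,\partial/\partial Z_{ab}$, it reads
\begin{equation}
\det(D)\,(\det Z)^{s+1}=b(s)\,(\det Z)^s, \qquad
b(s)=\prod_{l=0}^{r-1}\Big(s+1+\frac l2\Big) .
\end{equation}
The Jacobian matrix $\partial A_j/\partial X$ tends to the identity.  Inverting
it gives complex vector fields $V^j_{ab}$ on $U$, convergent with all
derivatives, such that $V^j_{ab}\big(\Phi(A_j)\big)=(D_{ab}\Phi)(A_j)$ for
every locally defined holomorphic function $\Phi$.  The differential operators
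$\Delta_j=\det(V^j)$, with the factors in any fixed order, therefore have
convergent coefficients and satisfy
\begin{equation}
\Delta_j(\det A_j)^{s+1}=b(s)\,(\det A_j)^s .
\end{equation}
Writing $\Delta_j^T$ for the transpose, we obtain for every $k\ge1$
\begin{equation}
b(s)\,b(s+1)\cdots b(s+k-1)\,H_j(s)
 =\int(\det A_j)^{s+k}\,(\Delta_j^T)^k\phi\;dX\,dz .
\end{equation}
As before, the right-hand side converges locally uniformly for $\Re s>-k$.
Thus $H_j$ converges locally uniformly outside a discrete set of values of $s$.
Applying the maximum principle to $H_j-H_{j'}$ on a small disk around each of
these values, we see that it converges locally uniformly everywhere.

There are two consequences.  First, for every $k$, the distributions
$(\det A_j)^{-k}$ converge to a limit which is determined by the integers
$m_q$, through the continuation of (\ref{Limit}).  Second, this continuation
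has no poles.

\subsection{Agreement of the Signs}

We claim that the absence of poles forces $\sigma_q=\sigma_{q+1}$.  There is a
point of $U$ at which $X$ has corank two and $q$ negative eigenvalues.  The
preceding construction can be repeated at that point, and its two signs are
then $\sigma_q$ and $\sigma_{q+1}$.  It thus suffices to treat $r=2$.  Write
\begin{equation}
X=\begin{pmatrix}t+x&y\\y&t-x\end{pmatrix}, \qquad
\rho^2=t^2+x^2+y^2, \qquad u=t/\rho
\end{equation}
so that $\det X=\rho^2(2u^2-1)$.  Take $\phi=\psi(\rho)\psi_1(z)$, with
$\psi=1$ near $0$ and $\int\psi_1\,dz=1$.  Up to a positive constant,
(\ref{Limit}) becomes
\begin{equation}
H(s)=\int_0^\infty\psi(\rho)\,\rho^{2s+2}\,d\rho\;\int_\gamma(2u^2-1)^s\,du .
\label{Factors}
\end{equation}
The path $\gamma$ runs from $-1$ to $1$, and avoids $u=\pm1/\sqrt2$ by small
semicircles on the sides dictated by $\sigma_0$ and $\sigma_1$.  The argument
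of $2u^2-1$ is $0$ at $u=1$ and $\pi m_2$ at $u=-1$.

The second factor in (\ref{Factors}) is entire, while the first has a pole at
$s=-3/2$.  The second factor must therefore vanish there.  But
\begin{equation}
\int_\gamma(2u^2-1)^{-3/2}\,du
 =\Big[-u\,(2u^2-1)^{-1/2}\Big]_{-1}^{1}
 =-1-e^{-i\pi m_2/2}
\end{equation}
which equals $-2$ if $m_2=0$.  Hence $m_2=\sigma_0+\sigma_1=\pm2$, as claimed.

Returning to general $r$, we have $m_q=\sigma q$ for a single sign $\sigma$.
The regularization $g+i\sigma h/j$ has these same integers.  To see this, note
that its determinant is $\det h\prod_a(\mu_a+i\sigma/j)$, where the $\mu_a$ are
the eigenvalues of $g$ relative to $h$, so that each negative eigenvalue
contributes $\pi\sigma$ to the limiting phase.  The two regularizations thus
give the same limit for $(\det g_j)^{-k}$ on $U$.  By (\ref{Expression}) and
Result~\ref{Existence}, $F(g_j)\to F^\sigma$ on $U$ for every expression $F$.

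Now cover $\Sigma$ by countably many such neighborhoods, and take a diagonal
subsequence.  The signs agree wherever two neighborhoods overlap on $\Sigma$,
since they can be read off at points of corank one.  They therefore define a
locally constant function $\sigma$, which proves the first assertion of
Result~\ref{Rigidity}.

Given any locally constant $\sigma$, choose a smooth real function $\beta$ on
$M$ which equals $\sigma$ on $\Sigma$.  Then $g+i\beta h/j$ is a regularization
with limits $F^\sigma$.  Near a point of corank one, $\lambda=\det g$ is a
coordinate, and its inverses in $\Alg_C$ and $\Alg_{-C}$ are
$(\lambda\pm i0)^{-1}$ in some order.  Since
$\Gamma^b{}_{ab}\,dx^a=\frac12(\det g)^{-1}d\lambda$, the connection determines
$\sigma$.  Finally, if $F$ has real coefficients, then $F^-$ is the complex
conjugate of $F^+$.  Every subsequence of $\Re F(g_j)$ then has a further
subsequence converging to $\Re F^+$, and so the whole sequence converges.  This
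completes the proof.

\section{EXAMPLES WITH SIGNATURE CHANGE}
\label{Example}

\subsection{Signature Change at a Hypersurface}

The continuous example considered in \cite{Dray,Hartley} is
\begin{equation}
g=t\,dt^2+a(t)^2\,dx^2
\end{equation}
with $a>0$.  It is transverse, and $C$ consists of the positive multiples of
$dt$ over $\Sigma=\{t=0\}$.  Since $\Sigma$ is connected, regularizations lead
to exactly two connections, namely
\begin{equation}
\Gamma^t{}_{tt}=\frac1{2(t\pm i0)}, \qquad
\Gamma^t{}_{xx}=-\frac{aa'}{t\pm i0}, \qquad
\Gamma^x{}_{xt}=\frac{a'}a .
\end{equation}
In terms of the principal value and the finite part, we have
$(t\pm i0)^{-1}={\rm pv}\,t^{-1}\mp i\pi\delta$ and
$(t\pm i0)^{-2}={\rm pf}\,t^{-2}\pm i\pi\delta'$.  The scalar curvature is
\begin{equation}
R^\pm=-\frac{2a''}{a}\,(t\pm i0)^{-1}+\frac{a'}{a}\,(t\pm i0)^{-2}
\end{equation}
and so
\begin{align}
\Re R^\pm&=-\frac{2a''}{a}\,{\rm pv}\frac1t+\frac{a'}{a}\,{\rm pf}\frac1{t^2},
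\\
\Im R^\pm&=\pm\pi\left[\Big(\frac{a''}a+\frac{a'^2}{a^2}\Big)\Big|_{t=0}
  \delta(t)+\frac{a'}a\Big|_{t=0}\,\delta'(t)\right] .
\end{align}
The whole dependence on the regularization is the sign of an imaginary surface
layer.  This layer is absent exactly when $a'(0)=a''(0)=0$, which is also the
condition for the classical curvature to be bounded near $\Sigma$.

\subsection{Three Signatures Meeting at a Point}

On ${\mathbb R}^3$, the metric
\begin{equation}
g=dt^2+(t+x)\,dx^2+2y\,dx\,dy+(t-x)\,dy^2
\end{equation}
is transverse, with $\det g=t^2-x^2-y^2$.  Here $\Sigma$ is a double cone which
separates regions of three different signatures, and the corank is two at its
vertex.  The only possible limits of $(\det g_j)^{-1}$ are
\begin{equation}
\big((t\pm i0)^2-x^2-y^2\big)^{-1} .
\end{equation}
The familiar distribution $(t^2-x^2-y^2+i0)^{-1}$ also solves the division
problem.  However, it corresponds to opposite signs on the two halves of the
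cone, and so it does not arise from any regularization of the metric.

\subsection{The Role of the Hypotheses}

The metric $x\,(dx^2-dy^2)+2y\,dx\,dy$ on ${\mathbb R}^2$ is light-cone regular
but not admissible.  With $h$ Euclidean we have
$\det(g+i\epsilon h)=-(x^2+y^2+\epsilon^2)$, whose reciprocal diverges as
$\epsilon\to0$.  The curvature densities of Result~\ref{Densities} nevertheless
converge.

The metric $t\,(dt^2+dx^2)$ is admissible but not transverse.  Its
regularization $(t+i/j)\,dt^2+(t-i/j)\,dx^2$ has determinant $t^2+j^{-2}$,
whose reciprocal again diverges.  Thus transversality cannot be replaced by
admissibility in Result~\ref{Rigidity}.

\section{DISCUSSION}
\label{Discussion}

The ambiguity encountered in \cite{Dray,Hartley} comes from the distributions
which are annihilated by $\det g$.  An admissible metric singles out a
one-sided cone of covectors, and with it a space of distributions in which only
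zero has this property.  On that space, tensor calculus takes its classical
form.  In particular, the Einstein tensor is a conserved distribution, and
invariants such as $R_{abcd}R^{abcd}$ are distributions too, without any
junction conditions.

The questions left open in \cite{Dray} can now be answered for every transverse
metric.  No division rule extends the connection to all tensor distributions
consistently with the product rule.  If the connection is instead required to
be a limit of Levi-Civita connections of nondegenerate complex metrics, then it
exists and is fixed by one sign on each component of $\Sigma$.  The real part
of the curvature does not depend on these signs.  Real parts should be taken
only at the end of a calculation, since it is $F^+$ and $F^-$ separately that
belong to algebras.

Our results concern smooth metrics, and add nothing to the treatment of
discontinuous metrics in \cite{Dray}.  Metrics (\ref{DrayMetric}) with
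$N=\lambda^m$ and $m\ge2$ have the calculus of Result~\ref{Calculus}, but
Result~\ref{Necessity} shows that it is not stable under regularization.  The
metrics of \cite{Louko} vanish to second order at a point, and so lie outside
all three of our classes.  Finally, the scalar curvature density of
Result~\ref{Densities} agrees off $\Sigma$, up to normalization, with the one
in \cite{BFS}.  We have not compared the two constructions along $\Sigma$.

\begin{thebibliography}{99}

\bibitem{Dray}
T. Dray, {\it Tensor distributions in the presence of degenerate metrics},
gr-qc/9701047.

\bibitem{Hartley}
D. Hartley, R. W. Tucker, P. A. Tuckey and T. Dray, {\it Tensor distributions
on signature-changing space-times}, gr-qc/9701046.

\bibitem{Geroch}
R. Geroch and J. Traschen, {\it Strings and other distributional sources in
general relativity}, Phys.\ Rev.\ D {\bf 36}, 1017 (1987).

\bibitem{LeFloch}
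P. G. LeFloch and C. Mardare, {\it Definition and stability of Lorentzian
manifolds with distributional curvature}, Port.\ Math.\ {\bf 64}, 535 (2007).

\bibitem{Garfinkle}
D. Garfinkle, {\it Metrics with distributional curvature}, gr-qc/9906053.

\bibitem{Kupeli}
D. N. Kupeli, {\it Singular Semi-Riemannian Geometry} (Kluwer, Dordrecht,
1996).

\bibitem{Stoica}
O. C. Stoica, {\it Singular General Relativity}, Ph.D. thesis,
arXiv:1301.2231.

\bibitem{Kamleh}
W. Kamleh, {\it Signature changing space-times and the new generalised
functions}, gr-qc/0004057.

\bibitem{BFS}
A. Bernig, D. Faifman and G. Solanes, {\it Curvature measures of
pseudo-Riemannian manifolds}, arXiv:1910.09635.

\bibitem{Louko}
J. Louko and R. D. Sorkin, {\it Complex actions in two-dimensional topology
change}, Class.\ Quantum Grav.\ {\bf 14}, 179 (1997).

\bibitem{Crofton}
A. Bernig, D. Faifman and G. Solanes, {\it Crofton formulas in
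pseudo-Riemannian space forms}, arXiv:2105.07665.

\bibitem{Ivrii}
V. Ivrii, {\it Microlocal Analysis and Precise Spectral Asymptotics} (Springer,
Berlin, 1998).

\bibitem{Assal}
M. Assal, M. Dimassi and S. Fujii\'e, {\it Semiclassical trace formula and
spectral shift function for systems via a stationary approach},
arXiv:1702.07880.

\bibitem{Bernstein}
I. N. Bernstein, {\it The analytic continuation of generalized functions with
respect to a parameter}, Funct.\ Anal.\ Appl.\ {\bf 6}, 273 (1972).

\bibitem{Muro}
M. Muro, {\it Singular invariant hyperfunctions on the space of real symmetric
matrices}, Tohoku Math.\ J.\ {\bf 51}, 329 (1999).

\bibitem{Hormander}
L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I},
2nd ed.\ (Springer, Berlin, 1990).

\bibitem{Brouder}
C. Brouder, N. V. Dang and F. H\'elein, {\it Continuity of the fundamental
operations on distributions having a specified wave front set}, Studia Math.\
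{\bf 232}, 201 (2016).

\bibitem{Faraut}
J. Faraut and A. Kor\'anyi, {\it Analysis on Symmetric Cones} (Oxford
University Press, Oxford, 1994).

\end{thebibliography}

\end{document}
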